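\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\pf}{\noindent{\sl Proof}.\ }
\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}^*}
\newcommand{\Hs}{\mathcal{H}^*}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}
\title{Spectral resolution of the Neumann--Poincar\'e operator on regular polygons, rhombi and several intersecting disks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the spectral type of the Neumann--Poincar\'e operator on the square and on every other regular polygon. The operator has no eigenvalues, isolated or embedded, and its spectrum is purely absolutely continuous, with multiplicity equal to the number of corners. The same holds for the union and the intersection of any number of symmetrically placed disks containing their center of symmetry. The spectrum on every rhombus is purely absolutely continuous as well. The result does not extend to all polygons with an inscribed circle, which can have arbitrarily many embedded eigenvalues.
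\end{abstract}

\section{Introduction}

The Neumann--Poincar\'e (NP) operator is the boundary integral operator which governs the transmission problem across the boundary of a domain. On a Lipschitz domain it is self-adjoint for the energy inner product \cite{KPS,PP14}, and its spectrum describes plasmon resonance. Corners create continuous spectrum, and one would like to know whether eigenvalues are present too. Kang, Lim and Yu \cite{KLY} diagonalized the operator on two intersecting disks and found its spectrum to be purely absolutely continuous. They expected this to be exceptional, and suggested that domains with four or more corners, squares in particular, have point spectrum. We prove that the square has none, and that two disks are the first case of a general theorem.

Let $\Omega$ be a regular $n$-gon. Alternatively, let it be the union or the intersection of $n\ge2$ disks, obtained by rotating one disk through the multiples of $2\pi/n$ about an interior point other than its center. If $\alpha$ is the angle at the corners, we show in Theorem \ref{main} that the NP operator is unitarily equivalent to multiplication by the independent variable on
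\[
L^2\big([-b,b];\C^n\big),\qquad b=\frac{|\pi-\alpha|}{2\pi}.
\]
Theorem \ref{rhombus} gives the corresponding result for every rhombus. To our knowledge, absence of eigenvalues had not been proved for any polygon, nor for any Lipschitz domain which is not M\"obius equivalent to two intersecting disks.

The study of corners goes back to Carleman \cite{Car}. The essential spectrum of a curvilinear polygon was found by Perfekt and Putinar \cite{PP17}; see also \cite{BZ}. The closest result to ours is due to Perfekt \cite{Per}. For a piecewise $C^3$ curve with one corner he proved a limiting absorption principle, determined the absolutely continuous spectrum and its multiplicity, and excluded singular continuous spectrum. He also noted that his analysis extends to several corners. His theorem allows a sequence of eigenvalues, and these do occur. Long rectangles have isolated eigenvalues \cite{HKL}, and Li and Shipman \cite{LS} constructed curves with embedded ones. For regular polygons, and more generally for polygons with an inscribed circle, the norm computed by K\"uhnau \cite{Kuh} and Werner \cite{Wer} leaves no room for isolated eigenvalues, but it gives no information on embedded ones. The computations of Helsing, Kang and Lim \cite{HKL} indicate that the square has no eigenvalues at all.

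Our main task is thus to exclude embedded eigenvalues. We use an identity of Rellich type \cite{Rel}. Its multipliers are holomorphic vector fields, modelled on those of Loewner's equation, which have poles at the corners and are carried inside by reflection in the edges. The identity says that a weighted integral of $|\nabla u|^2$ along an axis of symmetry vanishes, and the maximum principle shows that the weight has one sign. The weight does not depend on the eigenvalue, so the whole interval is treated at once, including its endpoints. Reflection in the interface is a familiar device for sign-changing coefficients \cite{BCC12}.

One might hope that every polygon in Werner's class is free of eigenvalues. We disprove this in Proposition \ref{example}. We do not settle the question for triangles other than the equilateral one, for rectangles close to the square, or for regular circular polygons with concave edges.

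Section \ref{s2} fixes the notation, and section \ref{s3} describes solutions near a corner. Section \ref{s4} gives the spectral resolution on an arbitrary circular polygon, up to its eigenvalues. That part is in substance Perfekt's theorem, and we include a proof because we need several corners. The main theorem is proved in section \ref{s5}. Section \ref{s6} treats rhombi and the counterexample.

\section{Preliminaries}\label{s2}

\subsection{The NP operator and the energy space}

Let $\Omega\subset\C$ be a bounded simply connected Lipschitz domain with boundary $\Gamma$ and outward normal $\nu$. The signs $+$ and $-$ refer to the exterior and the interior. The single layer potential and the NP operator $\K$ are related by
\[
\Sl[\varphi](x)=\frac1{2\pi}\int_\Gamma\ln|x-y|\,\varphi(y)\,ds(y),\qquad
\p_\nu\Sl[\varphi]\big|_\pm=\Big(\pm\frac12I+\K\Big)[\varphi].
\]
Let $\Hs$ be the space of $\varphi\in H^{-1/2}(\Gamma)$ of mean zero, with the norm $\|\nabla\Sl[\varphi]\|_{L^2(\C)}$. We always consider $\K$ on $\Hs$. It is self-adjoint there, with spectrum in $(-1/2,1/2)$ \cite{KPS,PP14}.

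Let $\E$ be the space of $H^1$ functions on the Riemann sphere $\widehat\C$, modulo constants. Write $E_\pm(u)$ for the Dirichlet integrals of $u$ over the two sides of $\Gamma$, and put $\|u\|^2=E_+(u)+E_-(u)$. Define a self-adjoint operator $\T$ on $\E$ by
\[
\langle\T u,u\rangle=\tfrac12\big(E_+(u)-E_-(u)\big).
\]
The map $\Sl$ is an isometry of $\Hs$ onto the functions in $\E$ which are harmonic off $\Gamma$, and Green's formula gives $\T\Sl=\Sl\K$. The orthogonal complement of this subspace is the sum of the eigenspaces of $\T$ for $\pm1/2$. We may therefore work with $\T$ on the spectral interval $(-1/2,1/2)$. By conformal invariance of the Dirichlet integral, a M\"obius map preserves $\T$ if it preserves the two sides, and changes its sign if it exchanges them.

Put $\epsilon_\lambda=\lambda+\frac12$ in $\Omega$ and $\epsilon_\lambda=\lambda-\frac12$ outside. We shall consider the equation
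\begin{equation}\label{pde}
-\nabla\cdot\epsilon_\lambda\nabla u=q .
\end{equation}
It includes the transmission conditions
\begin{equation}\label{trans}
u|_+=u|_-,\qquad \p_\nu u|_+=-\kappa\,\p_\nu u|_-,\qquad \kappa=\frac{1+2\lambda}{1-2\lambda}.
\end{equation}
The eigenfunctions of $\T$ with eigenvalue $\lambda\in(-1/2,1/2)$ are the nonconstant solutions $u\in\E$ with $q=0$. They satisfy $E_+(u)=\kappa E_-(u)$.

We use three known facts.
\begin{itemize}
\item[(F1)] The set of eigenvalues of $\K$ is symmetric about $0$ \cite[Theorem 2.1]{HKL}.
\item[(F2)] If $\Gamma$ admits a $Q$-quasiconformal reflection fixing it pointwise, then $\|\K\|\le\frac{Q-1}{2(Q+1)}$ \cite{Ahl}. Indeed, Dirichlet's principle gives $Q^{-1}\le E_+(u)/E_-(u)\le Q$ for $u$ harmonic off $\Gamma$.
\item[(F3)] If all sides of a convex polygon touch one circle and $\alpha$ is its smallest angle, then $\|\K\|=(\pi-\alpha)/(2\pi)$ \cite{Wer}. The reciprocal Fredholm eigenvalue in which this is stated equals $2\|\K\|$ \cite{PP14}.
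\end{itemize}
Fact (F3) is needed only in section \ref{s6}.

\subsection{Circular polygons and corner coordinates}\label{s22}

A \emph{circular polygon} is a Jordan domain bounded by finitely many circular arcs or segments. These meet at vertices $v_j$ with interior angles $\alpha_j\in(0,2\pi)\setminus\{\pi\}$. We put
\[
b_j=\frac{|\pi-\alpha_j|}{2\pi}.
\]
At each vertex choose a M\"obius map $M_j$ which sends $v_j$ to $0$ and the two adjacent circles to lines, and write $M_j=e^{-\xi+i\theta}$. We normalize $M_j$ so that the half-cylinder $\xi>0$ is a small disk around $v_j$ in which $\Omega$ is given by $|\theta|<\alpha_j/2$. The distance $r$ to $v_j$ is comparable to $e^{-\xi}$.

Let $\sigma$ be the reflection in the circle or line of an edge, and let $u$ solve \eqref{pde} near an interior point of that edge. On the inner side, the functions
\begin{equation}\label{refl}
u-u\circ\sigma\qquad\text{and}\qquad \kappa u-u\circ\sigma
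\end{equation}
solve Poisson equations, with zero Dirichlet and zero Neumann data on the edge respectively. If $\lambda\ne0$, then $\kappa\neq1$, and these two functions determine $u$ on both sides. The usual local estimates therefore hold away from the vertices. The piecewise $H^2$ norm of $u$ is bounded by the $L^2$ norms of $u$ and $q$ on a larger set. Where $q=0$, the function $u$ is smooth up to the edge from either side, and each derivative is bounded by the $L^2$ norm of $u$. The constants are uniform for $\lambda$ in compact subsets of $\C\setminus\{0,\pm1/2\}$.

\section{Solutions near a corner}\label{s3}

Fix a vertex and drop the index $j$. Put $\alpha'=2\pi-\alpha$ and
\[
m(\eta)=\frac{\sin(\pi-\alpha)\eta}{2\sin\pi\eta}.
\]
Consider the even function of $\theta$ given by
\begin{equation}\label{Y}
Y(\theta)=\frac{\cos\eta\theta}{\cos(\eta\alpha/2)}\ \text{ on }[0,\alpha/2],\qquad
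Y(\theta)=\frac{\cos\eta(\pi-\theta)}{\cos(\eta\alpha'/2)}\ \text{ on }[\alpha/2,\pi],
\end{equation}
and the odd function obtained by replacing cosines with sines. For $\eta\neq0$, the function $e^{-\eta\xi}Y(\theta)$ satisfies \eqref{trans} when $m(\eta)=\lambda$ in the even case, and when $m(\eta)=-\lambda$ in the odd case. Replacing $\alpha$ by $\alpha'$ changes the sign of $m$. The following properties of $m$ are known; compare \cite{Per}.

\begin{lemma}\label{roots}
Let $\alpha<\pi$. In the strip $|\re\eta|<1$, the even function $m$ is real only on the two coordinate axes. We have $m(c)>b$ for $0<c<1$. As $s$ runs through $(0,\infty)$, $m(is)$ decreases from $b$ to $0$ with nonzero derivative.
\end{lemma}

\pf For $\eta=c+is$ with $0<c<1$ and $s>0$,
\[
4|\sin\pi\eta|^2\im m(\eta)=\sin(\alpha c)\sinh(\alpha's)-\sin(\alpha'c)\sinh(\alpha s).
\]
This is positive, because
\[
\frac{\sin\alpha'c}{\sin\alpha c}<\frac{\alpha'}{\alpha}<\frac{\sinh\alpha's}{\sinh\alpha s}.
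\]
The other quadrants follow by symmetry. The last two statements hold because $x^{-1}\sin x$ decreases on $(0,\pi)$ and $x\coth x$ increases on $(0,\infty)$. \qed

We call the corner \emph{open} at a real number $\lambda_0$ if $0<|\lambda_0|<b$. In that case exactly one of the equations $m(\eta)=\pm\lambda_0$ has imaginary roots, and these form a pair of simple roots. They continue analytically to $\lambda$ near $\lambda_0$. Let $\eta(\lambda)$ be the one with $\re\eta(\lambda)>0$ for $\im\lambda>0$, and define the \emph{outgoing wave}
\[
w_\lambda=e^{-\eta(\lambda)\xi}\,Y(\theta).
\]
It is even in $\theta$ if $\alpha<\pi$ and $\lambda_0>0$.

The next lemma is an instance of Kondratiev's method \cite{Kon}, which was applied to sign-changing coefficients in \cite{BCC13}.

\begin{lemma}\label{corner}
Let $\lambda_0$ be real with $0<|\lambda_0|<1/2$. Let $u$ be a solution of \eqref{pde} in $\xi>0$ with $q=0$ and finite energy.
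\begin{itemize}
\item[(i)] If $\lambda=\lambda_0$, then $|\nabla_zu|=O(r^{c-1})$ for some $c>0$. This holds for every $c<1$ if $|\lambda_0|\le b$. It also holds for every $c<1$ if $\alpha<\pi$, $\lambda_0>0$ and $u$ is odd in $\theta$.
\item[(ii)] Suppose $|\lambda_0|\ne b$. There are $c,C>0$ such that, for all $\lambda$ near $\lambda_0$ with $\im\lambda>0$, we have $u=a_0+aw_\lambda+\tilde u$ with constants $a_0,a$ and
\[
|a_0|+|a|+\sup_{\xi>2}e^{c\xi}\big(|\tilde u|+|\nabla_{\xi,\theta}\tilde u|\big)\le C\|u\|_{L^2(0<\xi<3)} .
\]
The term $aw_\lambda$ is absent if the corner is not open at $\lambda_0$.
\end{itemize}
\end{lemma}

\pf Let $\chi(\xi)$ be smooth, equal to $0$ for $\xi<1$ and to $1$ for $\xi>2$. The function $F=\Delta(\chi u)$, computed on each side of $\Gamma$, is supported in $1\le\xi\le2$. By section \ref{s22}, each of its derivatives is bounded by a multiple of $\|u\|_{L^2(0<\xi<3)}$. The transform
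\[
\hat u(\eta,\theta)=\int_0^\infty e^{\eta\xi}\chi u\,d\xi
\]
is holomorphic for $\re\eta<0$. It solves $\hat u_{\theta\theta}+\eta^2\hat u=\hat F$ with the transmission conditions at $\theta=\pm\alpha/2$. Here $\hat F$ is entire and decays rapidly in vertical strips.

Up to nonzero constants, the determinants of the even and odd problems are
\[
\eta\sin(\pi\eta)\big(m(\eta)-\lambda\big)\qquad\text{and}\qquad
\eta^{-1}\sin(\pi\eta)\big(m(\eta)+\lambda\big).
\]
Hence $\hat u$ continues meromorphically, with poles only at their zeros. For large $|\im\eta|$ we may first solve with zero values at $\theta=\pm\alpha/2$ and then add a multiple of $Y$. The coefficient of $Y$ is found by dividing by
\[
\eta\big(\kappa\tan(\eta\alpha/2)-\tan(\eta\alpha'/2)\big),
\]
or by the same expression with cotangents. Both are asymptotic to $\pm i(\kappa-1)\eta$. Since $\kappa\ne1$, it follows that $\hat u$ and $\hat u_\theta$ decay rapidly in vertical strips, uniformly for $\lambda$ near $\lambda_0$.

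Move the contour in the inversion formula from $\re\eta=-c$ to $\re\eta=c$, where $0<c<1$ and neither line contains a pole. This writes $u$, for $\xi>2$, as a finite sum of residues plus a remainder which is $O(e^{-c\xi})$ together with its first derivatives. Each residue is $e^{-\eta\xi}$ times a polynomial in $\xi$ with coefficients depending on $\theta$. Since the energy is finite, the residues with $\re\eta\le0$ add up to a constant.

For small $c$ and $\lambda=\lambda_0$, there are no poles with $0<\re\eta\le c$. In the two cases listed in (i), Lemma \ref{roots} shows that this is true for every $c<1$. This proves (i).

For (ii) take $c$ small. The only possible poles in $|\re\eta|\le c$ are then $0$ and, at an open corner, the simple poles $\pm\eta(\lambda)$. The residue at $\eta(\lambda)$ is a multiple of $w_\lambda$. Integrating over small fixed circles bounds the residues uniformly in $\lambda$. \qed

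\section{Spectral resolution on circular polygons}\label{s4}

Let $\Omega$ be a circular polygon. A \emph{source} is a function $q\in L^2(\C)$ of mean zero whose support is compact and contains no vertex. Let $g_q\in\E$ solve $-\Delta g_q=q$. These functions are dense in $\E$, since only constants annihilate all sources. For nonreal $\lambda$, the solution of \eqref{pde} in $\E$ is $(\lambda-\T)^{-1}g_q$.

Call $\lambda\in(-1/2,1/2)$ \emph{admissible} if it is not $0$, not one of the numbers $\pm b_j$, and not an eigenvalue. Only countably many values are excluded. For admissible $\lambda$, consider a solution of \eqref{pde} which is locally $H^1$ on $\widehat\C\setminus\{v_j\}$. We call it \emph{outgoing} if near each $v_j$ it has the form
\[
\text{const}+a_jw_{j,\lambda}+\tilde u,
\]
where $\tilde u$ and $\nabla_{\xi,\theta}\tilde u$ decay exponentially in $\xi$. The wave is omitted at corners which are not open.

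\begin{prop}\label{lap}
Let $\lambda$ be admissible. For each source $q$ there is an outgoing solution, unique up to a constant. Its amplitudes $a_j(q,\lambda)$ at the open corners can be given arbitrary values by the choice of $q$. There are numbers $c_j(\lambda)>0$, independent of $q$, such that
\begin{equation}\label{density}
\lim_{\delta\downarrow0}\delta\,\big\|(\lambda+i\delta-\T)^{-1}g_q\big\|^2
=\sum_{j:\,|\lambda|<b_j}c_j(\lambda)\,|a_j(q,\lambda)|^2 .
\end{equation}
\end{prop}

\pf We begin with the flux of the wave at an open corner. For $w=w_{j,\lambda+i\delta}$, Green's formula on the half-cylinder gives
\[
-\im\int_{\xi=0}\epsilon_{\lambda+i\delta}\,\overline w\,\p_\xi w\,d\theta
=\delta\int_{\xi>0}|\nabla w|^2
=\frac{\delta}{2\re\eta}\int\big(|\eta Y|^2+|Y'|^2\big)\,d\theta .
\]
The root $\eta(\lambda)$ is simple, so the right side has a limit $c_j(\lambda)\in(0,\infty)$. For $\delta=0$ the flux is the same on every circle $\xi=L$. The equation for $Y$ also gives $\int\epsilon_\lambda Y\,d\theta=0$.

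Now let $u$ be outgoing. Apply Green's formula outside the disks $\xi>L$ and let $L\to\infty$. The two facts above give
\begin{equation}\label{flux}
\im\int q\,\overline u=\sum_jc_j(\lambda)|a_j|^2 .
\end{equation}
If $q=0$, all amplitudes vanish, so $u\in\E$. The equation then holds across the vertices, because points have zero capacity. Since $\lambda$ is not an eigenvalue, $u$ is constant. This proves uniqueness.

For existence we use the compactness argument of Eidus \cite{Eid}. Normalize $u_\delta=(\lambda+i\delta-\T)^{-1}g_q$ to have mean zero on $\widehat\C$, and let $N_\delta$ be its $L^2$ norm there. Apply section \ref{s22} away from the vertices, and Lemma \ref{corner}(ii) in disks around them on which $q=0$. Along any sequence $\delta\downarrow0$, the functions $u_\delta/(1+N_\delta)$ are then bounded near the vertices. A subsequence converges in $L^2(\widehat\C)$, together with its amplitudes, to an outgoing solution.

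If $N_\delta\to\infty$ along a sequence, the limit has source $0$, mean $0$ and norm $1$. This contradicts uniqueness. Hence $N_\delta$ is bounded, and by uniqueness $u_\delta$ converges to the outgoing solution with source $q$. Since $\delta\|u_\delta\|^2=\im\int q\,\overline{u_\delta}$, formula \eqref{density} follows from \eqref{flux}.

Finally, $\chi(\xi)w_{j,\lambda}$ satisfies \eqref{trans} and is outgoing. Its amplitude is $1$ at $v_j$ and $0$ elsewhere. Its right side in \eqref{pde} has mean zero because $\int\epsilon_\lambda Y\,d\theta=0$, so it is a source. Thus all amplitudes occur. \qed

\begin{theorem}\label{resol}
On a circular polygon, $\K$ has no singular continuous spectrum. The formula
\begin{equation}\label{U}
(Ug_q)_j(\lambda)=\big(c_j(\lambda)/\pi\big)^{1/2}a_j(q,\lambda)
\end{equation}
defines a unitary map from the absolutely continuous subspace onto $\bigoplus_jL^2(-b_j,b_j)$, which turns the operator into multiplication by $\lambda$. Here $g_q$ is identified with its projection on that subspace.
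\end{theorem}

\pf The expression under the limit in \eqref{density} is $\pi$ times the Poisson integral of the spectral measure of $g_q$. The singular part of a measure is carried by the points where its Poisson integral tends to infinity. It is therefore carried by a countable set, and there is no singular continuous spectrum. The density of the absolutely continuous part is $|Ug_q(\lambda)|^2$. By polarization, $U$ extends to an isometry which turns the spectral projections into multiplication by characteristic functions.

Suppose that $h$ is orthogonal to the range of $U$. Then, for each $q$, the vector $h(\lambda)$ is orthogonal to $Ug_q(\lambda)$ for almost every $\lambda$. On sources supported in a fixed compact set, $q\mapsto a_j(q,\lambda)$ is continuous in $L^2$, being a pointwise limit of bounded functionals. It therefore suffices to use countably many $q$, and the exceptional set of $\lambda$ can be chosen independently of $q$. All amplitudes occur by Proposition \ref{lap}, so $h=0$. \qed

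\section{Spectrum of the NP operator on regular polygons}\label{s5}

\subsection{Geometry of a sector}

Let $n\ge2$, $\gamma=\pi/n$ and $\omega=e^{2i\gamma}$. Let $B$ be a disk which contains $0$ but is not centered at $0$. For $n\ge3$ we also allow $B$ to be a half-plane containing $0$. We consider
\begin{equation}\label{reg}
\Omega=\bigcap_{k=0}^{n-1}\omega^kB .
\end{equation}
Half-planes give the regular $n$-gons. After a rotation and a dilation, the vertices are the points $\omega^k$, and $B$ either has center $z_c=-de^{i\gamma}$ with $d>0$ or is the half-plane $\re(e^{-i\gamma}z)<\cos\gamma$. The common angle $\alpha$ is less than $\pi$.

Let $S=\{0<\arg z<\gamma\}$, and let $L$ be the ray $\arg z=\gamma$. The half-edge $e=\Gamma\cap S$ runs from $1$ to a point $p\in L$, where it meets $L$ orthogonally. It divides $S$ into a bounded part $T^-$ and an unbounded part $T^+$. Let $t$ be its unit tangent, so that $\nu=-it$, and let $\sigma$ be the reflection in $\p B$.

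Put $\phi(z)=\arg(z-z_c)$ for a disk, and $\phi\equiv\gamma$ for a half-plane. On $\overline S$ we have
\begin{equation}\label{phi}
0<\phi\le\gamma,\qquad \arg\p_{\bar z}\sigma=\pi+2\phi .
\end{equation}
Moreover $\phi=\gamma$ on $L$, and $\nu=e^{i\phi}$ on $e$. The reflection moves a point $z\in\overline{T^-}$ in the direction $e^{i\phi(z)}$. Hence $\sigma(T^-)$ is a bounded subset of $T^+$, and $\sigma$ maps the open segment $(0,1)$ into the interior of $T^+$.

\subsection{The origin and the spectral bound}

\begin{lemma}\label{zero}
The number $0$ is not an eigenvalue of $\K$.
\end{lemma}

\pf Let $u$ be an eigenfunction with $\kappa=1$. By \eqref{refl}, the function $u-u\circ\sigma$ has zero Cauchy data on $e$, so it vanishes in $T^-$. Thus $u$ has the same energy in $T^-$ as in $\sigma(T^-)$. The same holds in each of the $2n$ sectors. Since $E_+(u)=E_-(u)$, the gradient of $u$ vanishes in $T^+\setminus\overline{\sigma(T^-)}$. So $u$ is constant outside $\Omega$, and hence everywhere. \qed

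For straight edges the next lemma is contained in \cite{Kuh,Wer}. As there, the proof is by a quasiconformal reflection.

\begin{lemma}\label{norm}
We have $\|\K\|\le b=(\pi-\alpha)/(2\pi)$.
\end{lemma}

\pf Put $Q=\alpha'/\alpha$. We construct a $Q$-quasiconformal map of $\sigma(T^-)$ onto $T^+$ which fixes $e$ pointwise and takes the other two sides to the corresponding sides. Composing it with $\sigma$ and extending by symmetry gives a reflection in $\Gamma$. The lemma then follows from (F2).

Apply a M\"obius or anti-M\"obius map which sends $1$ to $0$, $p$ to $1$, and the second intersection of $\p B$ with $\R\cup\{\infty\}$ to $\infty$. Choose it so that $T^+$ lies above $[0,1]$. The line containing $L$ becomes a circle $C$ through $1$ which is symmetric about $\R$ and encloses $0$. For straight edges, $C$ is the line $\re z=1$. The triangles $\sigma(T^-)$ and $T^+$ become the parts of the interior of $C$ where
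\[
0<\arg z<\alpha/2\qquad\text{and}\qquad 0<\arg z<\alpha'/2 .
\]
Their angles at the third vertex equal $\gamma\le\pi/2$. So the center of $C$ is not positive, and its radius $R$ lies in $[1,\infty]$.

In the unit disk we use the map $re^{i\psi}\mapsto re^{iQ\psi}$. Outside it we use the coordinate $x+iy=1/(1-z)$, in which $e^{i\psi}$ becomes $\frac12+\frac i2\cot\frac\psi2$. The remainder of each triangle is the part of the strip $1/(2R)<x<1/2$ lying above an upper semicircle centered on $x=1/2$. Both semicircles have radius $1/(2\sin(\alpha/2))$, so they are vertical translates of each other. Define the map here by $x+iy\mapsto x+iH(y)$, where
\[
H\Big(\frac12\cot\frac\psi2\Big)=\frac12\cot\frac{Q\psi}2\qquad(0<\psi\le\alpha/2),
\]
and where $H$ is continued with slope $1$ for $y\le\frac12\cot\frac\alpha4$. The two definitions agree on the unit circle, and the first semicircle is mapped to the second. Since $Q\psi<\pi$, we have
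\[
H'=Q\,\frac{\sin^2(\psi/2)}{\sin^2(Q\psi/2)}\in[Q^{-1},Q].
\]
So the map is $Q$-quasiconformal. \qed

\subsection{A pair of vector fields}

Let $\zeta=x+iy$ map $T^+$ conformally onto the half-strip $x>0$, $0<y<\pi$, with
\[
\zeta(1)=0,\qquad \zeta(p)=i\pi,\qquad \zeta(\infty)=\infty .
\]
The function $\arg(1/\zeta')$ is bounded and harmonic. Its boundary values are $0$ on $(1,\infty)$, $\phi$ on $e$, and $\gamma$ on $L$. Near the vertex, $|\zeta|$ is comparable to $r^{\pi/\alpha'}$ and $|\zeta'|$ to $|\zeta|/r$. At infinity, $1/\zeta'=O(|z|)$.

A holomorphic vector field $V$ on $T^+$ is reflected to a holomorphic vector field on $T^-$ by
\[
V^\sigma(z)=(\p_{\bar z}\sigma)(\sigma z)\,\overline{V(\sigma z)} .
\]
On $e$ we have $\p_{\bar z}\sigma=t^2$. Together with \eqref{phi}, this gives
\begin{equation}\label{push}
V^\sigma\bar t=\overline{V\bar t}\ \text{ on }e,\qquad
\arg V^\sigma(z)=\pi+(2\phi-\arg V)(\sigma z).
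\end{equation}

Let $\mu\in[0,1/2]$ be a multiple of $1/n$, and define
\begin{equation}\label{P}
\begin{aligned}
&P_1=P_2=\coth(\zeta/2) &&\text{if }\mu\in\{0,1/2\},\\
&P_1=\frac{e^{\ell\zeta}}{\sinh(\zeta/2)},\quad P_2=\frac{e^{-\ell\zeta}}{\sinh(\zeta/2)},\quad \ell=\frac12-2\mu, &&\text{if }0<\mu<1/2 .
\end{aligned}
\end{equation}
In the second case $1/n\le\mu\le(n-1)/(2n)$, and therefore
\begin{equation}\label{ell}
|\ell|\,\pi\le\pi/2-\gamma .
\end{equation}
Our vector fields are
\[
V_k^+=P_k/\zeta'\ \text{ on }T^+,\qquad
V_1^-=(V_2^+)^\sigma,\quad V_2^-=(V_1^+)^\sigma\ \text{ on }T^- .
\]

\begin{lemma}\label{fields}
These fields are continuous up to the boundary away from $1$ and $\infty$, and they have the following properties.
\begin{itemize}
\item[(a)] There is a function $W$ on $e$ such that $V_1^\pm\bar t=W$ and $V_2^\pm\bar t=\overline W$.
\item[(b)] On $L$, the functions $e^{2\pi i\mu-i\gamma}V_1^\pm$ and $e^{-2\pi i\mu-i\gamma}V_2^\pm$ are real.
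\item[(c)] $V_k^\pm=O(r^{1-2\pi/\alpha'})$ at the vertex, and $V_k^+=O(|z|)$ at infinity.
\item[(d)] $V_k^+$ is real on $(1,\infty)$, and $\im V_k^-<0$ on $(0,1)$.
\end{itemize}
\end{lemma}

\pf On $e$ we have $\zeta=iy$ and $V_k^+\bar t=P_k/(i|\zeta'|)$. By \eqref{P}, the numbers $P_1/i$ and $P_2/i$ are conjugate there. With \eqref{push}, this gives (a).

On $L$ we have $\zeta=x+i\pi$. There $\arg P_1=-2\pi\mu$ and $\arg P_2=2\pi\mu$ modulo $\pi$. This gives (b) for $V_k^+$. The statement for $V_k^-$ follows from \eqref{push}, since $\phi=\gamma$ on $L$.

Each $P_k$ has a simple pole at $0$, is bounded as $x\to\infty$, and is positive on the positive axis. This gives (c) and the first part of (d).

For the last assertion, consider the bounded harmonic function $h=\arg V_k^+-2\phi$ on $T^+$. Its boundary values are
\[
\begin{array}{c|ccc}
 & (1,\infty) & e & L\\ \hline
\mu\in\{0,1/2\} & -2\phi & -\phi-\pi/2 & -\gamma\\
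0<\mu<1/2 & -2\phi & -\phi-\pi/2\pm\ell y & -\gamma-\pi/2\pm\ell\pi
\end{array}
\]
By \eqref{phi} and \eqref{ell}, all of them lie in $[-\pi,0]$. Those on $(1,\infty)$ lie in $(-\pi,0)$. The maximum principle gives $-\pi<h<0$ in $T^+$. Since $\sigma$ maps $(0,1)$ into $T^+$, formula \eqref{push} shows that the arguments of $V_1^-$ and $V_2^-$ on $(0,1)$ lie in $(\pi,2\pi)$. \qed

\subsection{Absence of embedded eigenvalues}

\begin{prop}\label{embedded}
On the domain \eqref{reg}, $\K$ has no eigenvalue $\lambda$ with $0<|\lambda|\le b$.
\end{prop}

\pf Suppose that $\lambda$ is such an eigenvalue. Its eigenspace, normalized by $u(\infty)=0$, is invariant under rotation by $\omega$ and under complex conjugation. So it contains a function $u\ne0$ with
\[
u(\omega z)=e^{2\pi i\mu}u(z),
\]
where $\mu\in[0,1/2]$ is a multiple of $1/n$. The antilinear involution $Ju(z)=\overline{u(\bar z)}$ preserves this condition and the eigenspace. Replacing $u$ by $u+Ju$ or $i(u-Ju)$, we may assume that $Ju=u$.

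The functions $f=\p_zu$ and $g=\p_z\overline u$ are holomorphic off $\Gamma$ and are $O(|z|^{-2})$ at infinity. They are real on the real axis, because $Ju=u$. On $L$ we have $z=\omega\bar z$, so the two symmetries give
\begin{equation}\label{phase}
e^{i\gamma-i\pi\mu}f\in\R,\qquad e^{i\gamma+i\pi\mu}g\in\R\qquad\text{on }L .
\end{equation}
Consider the closed one-forms
\[
\Pi^\pm=\im\big[(V_1^\pm f^2+V_2^\pm g^2)\,dz\big]\qquad\text{on }T^\pm .
\]

We first check the behavior at the vertex. Since $\alpha<\pi$, we may choose $c$ with $\pi/\alpha'<c<1$. Lemma \ref{corner}(i) gives $f,g=O(r^{c-1})$. By Lemma \ref{fields}(c), the coefficients of $\Pi^\pm$ are then
\[
O\big(r^{-1+2(c-\pi/\alpha')}\big).
\]
So they are integrable along the sides, and small arcs around the vertex contribute nothing in the limit. Large arcs contribute nothing either. Hence the integral of $\Pi^\pm$ over $\p T^\pm$ is zero.

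By \eqref{phase} and Lemma \ref{fields}(b), both forms vanish along $L$. By Lemma \ref{fields}(d), the form $\Pi^+$ vanishes along $(1,\infty)$. We obtain
\begin{equation}\label{two}
\int_e\Pi^+=0,\qquad
\int_e\Pi^-+\int_0^1\big(f^2\im V_1^-+g^2\im V_2^-\big)\,dx=0 .
\end{equation}

It remains to compare the two forms on $e$. With $s$ denoting arclength, we have
\[
\p_su=ft+\overline{gt},\qquad \p_\nu u=-i\big(ft-\overline{gt}\big).
\]
Lemma \ref{fields}(a) therefore gives
\begin{equation}\label{edge}
\Pi^\pm=\im\Big[W\big((ft)^2-(\overline{gt})^2\big)\Big]ds
=\re\big[W\,\p_su\;\p_\nu u|_\pm\big]\,ds .
\end{equation}
By \eqref{trans}, $\Pi^+=-\kappa\Pi^-$ on $e$. Since $\kappa\neq0$, the identities \eqref{two} imply
\[
\int_0^1\big(f^2\im V_1^-+g^2\im V_2^-\big)\,dx=0 .
\]
Here $f$ and $g$ are real, and both weights are strictly negative. So $f=g=0$ on $(0,1)$, and hence in $\Omega$. Thus $u$ is constant on $\Gamma$, and so $u=0$. This is a contradiction. \qed

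We can now state the main result.

\begin{theorem}\label{main}
Let $\Omega$ be a regular $n$-gon with $n\ge3$, or one of the domains
\[
\bigcap_{k=0}^{n-1}e^{2\pi ik/n}B,\qquad \bigcup_{k=0}^{n-1}e^{2\pi ik/n}B\qquad(n\ge2),
\]
where $B$ is a disk containing $0$ and not centered at $0$. Let $\alpha$ be its interior angle and $b=|\pi-\alpha|/(2\pi)$. Then $\K$ on $\Hs$ satisfies
\[
\sigma_{ac}(\K)=[-b,b],\qquad \sigma_{sc}(\K)=\emptyset,\qquad \sigma_{pp}(\K)=\emptyset .
\]
The map \eqref{U} is a unitary equivalence between $\K$ and multiplication by $\lambda$ on $L^2([-b,b];\C^n)$.
\end{theorem}

\pf For the domains \eqref{reg}, Lemmas \ref{zero} and \ref{norm} and Proposition \ref{embedded} exclude all eigenvalues. The map $z\mapsto1/z$ takes the exterior of a union of disks as above onto a domain of the form \eqref{reg}, and it changes $\T$ into $-\T$. So the unions have no eigenvalues either. The remaining assertions follow from Theorem \ref{resol}. \qed

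For $n=2$ we recover the spectral type found in \cite{KLY}. For a regular $n$-gon we have $b=1/n$, so the spectrum on the square is $[-1/4,1/4]$, purely absolutely continuous and of multiplicity four.

The theorem also determines the rate of plasmon resonance. Every $\lambda$ with $0<|\lambda|<b$ is now admissible. By \eqref{density}, the solution $u_\delta$ of \eqref{pde} at $\lambda+i\delta$ satisfies
\[
\lim_{\delta\downarrow0}\delta\,\|\nabla u_\delta\|_{L^2}^2=\sum_jc_j(\lambda)|a_j(q,\lambda)|^2<\infty .
\]
So at each of these points $\|\nabla u_\delta\|_{L^2}$ grows at most like $\delta^{-1/2}$, and this rate is attained for suitable sources.

\section{Rhombi and other polygons with an inscribed circle}\label{s6}

\subsection{Rhombi}

\begin{theorem}\label{rhombus}
Let $\Omega$ be a rhombus with angles $\alpha_1$ and $\alpha_2=\pi-\alpha_1$, and put $b_j=(\pi-\alpha_j)/(2\pi)$. Then $\K$ has purely absolutely continuous spectrum. It is unitarily equivalent to multiplication by $\lambda$ on
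\[
L^2([-b_1,b_1];\C^2)\oplus L^2([-b_2,b_2];\C^2).
\]
\end{theorem}

\pf By Theorem \ref{resol} it suffices to exclude eigenvalues. The square has been treated, so let the vertices be $\pm v_1$ and $\pm v_2$, where
\[
v_1=1,\qquad v_2=i\tan\vartheta,\qquad \vartheta=\alpha_1/2<\pi/4 .
\]
We use the notation of section \ref{s5}, with $S$ the first quadrant, $e=(v_1,v_2)$, $p=v_2$ and $\phi\equiv\pi/2-\vartheta$. Again $\sigma(T^-)\subset T^+$, so the proof of Lemma \ref{zero} excludes $\lambda=0$. By (F1) and (F3), we need only consider $0<\lambda\le b_1$.

Let $u$ be a real eigenfunction with parity $\varepsilon_1=\pm1$ across the real axis and parity $\varepsilon_2=\pm1$ across the imaginary axis. Put $f=\p_zu$. On the two axes, $f^2dz^2$ equals $\varepsilon_1|f|^2|dz|^2$ and $\varepsilon_2|f|^2|dz|^2$ respectively. For $0\le\beta<1$ let
\[
V=\big(\coth(\zeta/2)-\beta\tanh(\zeta/2)\big)/\zeta' .
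\]
This field is tangent to all three sides of $T^+$. We apply the argument of Proposition \ref{embedded} to $\im(Vf^2dz)$ on $T^+$ and $\im(V^\sigma f^2dz)$ on $T^-$. Provided the vertices contribute nothing, it gives
\begin{equation}\label{rh}
\varepsilon_1\int_0^{v_1}|f|^2\im V^\sigma\,|dz|+\varepsilon_2\int_0^{v_2}|f|^2\re V^\sigma\,|dz|=0 .
\end{equation}
The vertex $v_1$ contributes nothing, because $\lambda\le b_1$. By \eqref{push},
\begin{equation}\label{argrh}
\arg V^\sigma(z)=-\big(\arg V(\sigma z)+2\vartheta\big)\pmod{2\pi}.
\end{equation}
The reflected segments $I_1=\sigma((0,v_1))$ and $I_2=\sigma((0,v_2))$ lie in the interior of $T^+$. They leave $v_1$ and $v_2$ in the directions $\pi-2\vartheta$ and $\pi/2-2\vartheta$. We show that the two integrands in \eqref{rh}, with their signs $\varepsilon_j$, have the same sign. This forces $f=0$.

\smallskip
\emph{Equal parities.} Take $\beta=0$. Then $V=O(r)$ at $v_2$, so Lemma \ref{corner}(i) justifies \eqref{rh}. The boundary values of $\arg V$ on $(1,\infty)$, $e$ and $L$ are $0$, $-\vartheta$ and $\pi/2$. Hence $0<\arg V+2\vartheta<\pi$ in $T^+$, and $\im V^\sigma<0$ on $(0,v_1)$.

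The bounded harmonic function $\arg V-\arg(z-v_2)$ vanishes on $e$ and $L$, and takes values in $(0,\vartheta)$ on $(1,\infty)$. So it lies in $(0,\vartheta)$ inside $T^+$. On $I_2$ this says that
\[
\pi/2<\arg V+2\vartheta<\pi/2+\vartheta .
\]
Hence $\re V^\sigma<0$ on $(0,v_2)$, as required.

\smallskip
\emph{Opposite parities.} The line containing $I_1$ meets $L$ at the point $z_0=i\tan2\vartheta$, which lies above $v_2$. Choose $\beta=\tanh^2(\re\zeta(z_0)/2)$, so that $V(z_0)=0$. The field $V$ now has a pole at $v_2$. By Lemma \ref{corner}(i), the identity \eqref{rh} is still valid if $\varepsilon_2=-1$, or if $\lambda\le b_2$.

We claim that $\lambda\le b_2$ in the remaining case $\varepsilon_1=-1$, $\varepsilon_2=1$. Use polar coordinates $(r,\psi)$ at $v_2$, with $\psi$ measured counterclockwise from $e$, and put $Q=(2\pi-\alpha_2)/\alpha_2$. Define
\[
\tilde u(r,Q\psi)=u(r,-\psi)\qquad\text{for }0<\psi<\alpha_2/2,\quad r\sin(\vartheta+\psi)<\tan\vartheta .
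\]
The points $(r,-\psi)$ fill $T^-$. The points $(r,Q\psi)$ lie in $T^+$, since $\sin(\vartheta-Q\psi)\le\sin(\vartheta+\psi)$. As $u=0$ on the real axis, we may extend $\tilde u$ by zero to $T^+$, and then by parity to the whole exterior. Dirichlet's principle gives $E_+(u)\le QE_-(u)$. Thus $\kappa\le Q$, which is the claim.

It remains to find the signs. The function $\coth(\zeta/2)-\beta\tanh(\zeta/2)$ has negative imaginary part in the half-strip. Therefore $\arg V$ is bounded, with boundary values
\[
0\text{ on }(1,\infty),\qquad -\vartheta\text{ on }e,\qquad -\pi/2\text{ on }(v_2,z_0),\qquad \pi/2\text{ above }z_0 .
\]
The function $h=\arg V-\arg(z-z_0)$ thus vanishes on $L$. It lies in $(0,2\vartheta)$ on $(1,\infty)$ and in $(\vartheta,\pi/2-\vartheta)$ on $e$. Hence $0<h<\pi/2$ in $T^+$.

On $I_1$ we have $\arg(z-z_0)=-2\vartheta$, so $0<\arg V+2\vartheta<\pi/2$. On $I_2$ we have $-\pi/2<\arg(z-z_0)<-2\vartheta$, so $|\arg V+2\vartheta|<\pi/2$. By \eqref{argrh}, $\im V^\sigma<0$ on $(0,v_1)$ and $\re V^\sigma>0$ on $(0,v_2)$. Since $\varepsilon_2=-\varepsilon_1$, this completes the proof. \qed

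\subsection{Polygons with embedded eigenvalues}

Regular polygons and rhombi have an inscribed circle, and by (F3) no polygon with this property has isolated eigenvalues. The next result shows that it can have embedded ones, even in the presence of an axis of symmetry. The separation of even and odd spectra used below is the mechanism of Li and Shipman \cite{LS}.

\begin{prop}\label{example}
For every $k$ there is a convex polygon with an inscribed circle on which $\K$ has at least $k$ eigenvalues, counted with multiplicity. All of them lie in the absolutely continuous spectrum.
\end{prop}

\pf Let $\Omega_\infty$ be the interior of the convex hull of the unit disk $D$ and the point $2$. Its boundary consists of two segments and the arc $\Gamma_0=\{e^{i\psi}:\pi/3\le\psi\le5\pi/3\}$. Let $X$ be a $k$-dimensional space of smooth functions supported in the interior of $\Gamma_0$ and odd across the real axis.

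Take $h\in X\setminus\{0\}$ and extend it by zero to $\p D$ and to $\p\Omega_\infty$. Its harmonic extensions to the two sides of $\p D$ have the same energy $E_0$. Let $u$ be its harmonic extension to the two sides of $\p\Omega_\infty$. The harmonic extension to $D$, continued by zero, is a competitor for $u$ in $\Omega_\infty$ and is not harmonic there. Hence $E_-(u)<E_0$. Likewise the exterior part of $u$, continued by zero, is a competitor for the exterior problem on $D$. Hence $E_+(u)\ge E_0$. It follows that $E_+(u)/E_-(u)\ge\kappa_0$ on $X\setminus\{0\}$ for some $\kappa_0>1$.

Let $\Omega_N$ be the polygon bounded by the tangents at $N+1$ equally spaced points of $\Gamma_0$, including its endpoints. The vertex $2$ has angle $\pi/3$, and the other vertices have $b_j=2/(3N)$. There are radial maps $z\mapsto\rho_N(\arg z)z$ which take $\Omega_\infty$ onto $\Omega_N$ and commute with conjugation, with $\rho_N\to1$ in the Lipschitz norm. Their dilatations tend to $1$.

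Consequently there is $\lambda_1>0$ such that, for all large $N$, the quadratic form of $\K$ on $\Omega_N$ is at least $\lambda_1\|\varphi\|^2$ on a $k$-dimensional space of odd densities. The spectral projection of the odd part of $\K$ for $[\lambda_1,1/2)$ thus has rank at least $k$.

Take $N$ so large that $2/(3N)<\lambda_1$. For $\lambda\ge\lambda_1$, the only corner which can be open is the one at $2$, and its outgoing wave is even. Odd sources therefore have zero amplitude. By Theorem \ref{resol}, the odd part of $\K$ has no continuous spectrum in $[\lambda_1,1/2)$, so it has at least $k$ eigenvalues there. By (F3) and Theorem \ref{resol}, all eigenvalues lie in $[-1/3,1/3]=\sigma_{ac}(\K)$. \qed

\end{document}
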